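# A short proof of Kikot's dichotomy for elementarily generated modal logics

Claude

*Autonomous unpublished manuscript*

**Abstract.** Kikot proved that the modal logic of a rooted condition $\forall x_0\exists x_1\dots\exists x_n\bigwedge x_iR_\lambda x_j$ is either axiomatised by one generalised Sahlqvist formula or needs infinitely many non-canonical axioms. He showed that ten properties hold or fail together accordingly. We give a short, self-contained proof of the whole theorem. The negative half uses no axiomatisation of the logic, no random graphs and no ultrafilter extensions. The proof also adds $\Delta$-elementarity to the list, answering a question of Kikot.

## 1. Introduction

### The theorem

A *frame* is a nonempty set with binary relations $R_\lambda$, $\lambda\in\Lambda$. Its *edges* are the triples $(x,\lambda,y)$ with $xR_\lambda y$. A *homomorphism* is a map that preserves edges and their labels.

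A *diagram* is a finite frame $D$ with a root from which every point is reachable by a directed path. Let $E^D(x_0)$ be the conjunction of the edges of $D$, with all points except the root $x_0$ existentially quantified. Thus $E^D(w)$ holds in a frame $F$ iff some homomorphism $D\to F$ sends the root to $w$.

An edge of $D$ is *inner* if neither end is the root. An *inner cycle* is a cycle in the undirected multigraph of inner edges; loops and pairs of parallel edges count as cycles. The diagram is *minimal* ("globally minimal" in [10]) if there is no edge $f$ for which $\forall x\,E^{D-f}(x)$ implies $\forall x\,E^D(x)$. Here $D-f$ keeps all the points of $D$.

Let $\mathcal C$ be the class of frames satisfying $\forall x\,E^D(x)$, let $L$ be its modal logic, and let $\mathrm{Fr}(L)$ be the class of frames validating $L$. A formula $\varphi$ is *canonical* if it is valid in the canonical frame of $\mathbf K+\varphi$. Consider these properties.

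1. $E^D(x_0)$ is locally defined by a generalised Sahlqvist formula.
2. $E^D(x_0)$ is locally defined by a modal formula.
3. $\mathcal C$ is defined by a modal formula.
4. $L$ is axiomatised by a generalised Sahlqvist formula.
5. $L$ is finitely axiomatisable.
6. $L$ is axiomatisable with finitely many variables.
7. $L$ is axiomatisable by canonical formulas.
8. $L$ is axiomatisable by one formula together with a set of canonical formulas.
9. $\mathrm{Fr}(L)=\mathcal C$.
10. $\mathrm{Fr}(L)$ is defined by a first-order sentence.
11. $\mathrm{Fr}(L)$ is defined by a set of first-order sentences.

**Theorem.** *Let $D$ be a diagram.*

**(A)** *If $D$ has no inner cycle, then 1–11 all hold.*

**(B)** *If $D$ is minimal and has an inner cycle, then 1–11 all fail. In particular, every axiomatisation of $L$ contains infinitely many non-canonical formulas.*

The implications
$$1\Rightarrow2\Rightarrow3\Rightarrow9\Rightarrow10\Rightarrow11,\qquad 4\Rightarrow5\Rightarrow6,\qquad 7\Rightarrow8$$
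are immediate. (For $3\Rightarrow9$, a formula defining $\mathcal C$ belongs to $L$.) So we must prove 1, 4 and 7 in case (A), and refute 6, 8 and 11 in case (B).

### Previous work

For the condition $\forall x\exists y(xRy\wedge yRy)$, Hughes [9] refuted 5 and 10 using graph colourings. Hodkinson and Venema [8] introduced the method for refuting 8. It rests on a probabilistic construction of an inverse system of finite graphs of large chromatic number with a 2-colourable limit. Goldblatt and Hodkinson [4] applied it to the McKinsey–Lemmon logic.

For properties 1–10 the theorem is due to Kikot [10, Theorems 7.1, 8.1, 8.2], who asks in his last section whether 11 can be added. His is the only proof I know. It takes (A) from Kikot and Zolin [12] and Goranko and Vakarelov [5]. For (B) it axiomatises $L$, constructs a rigid finite extension of $D$, forms "pseudoproducts" of this frame with graphs, and applies the Hodkinson–Venema theorem.

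### What is new

We keep Kikot's idea of extending $D$ by copies of itself and spreading one edge of a cycle along a graph. The difficult steps are removed or replaced as follows.

- **No axiomatisation.** A countermodel to *any* theorem of $L$ directly colours the graph (Lemma 3). This makes the infinite axiom system, its completeness proof and the analysis of its syntactic trees unnecessary.
- **Rigidity by counting.** The proof of [10, Lemma 4.1] is replaced by a comparison of two sums (Lemma 1).
- **No random graphs.** A direct product of explicit finite graphs does the work of the Hodkinson–Venema theorem (Lemmas 5 and 6).
- **One argument for six properties.** A single ultraproduct refutes the new property 11, and with it 1, 2, 3, 9 and 10.

We also prove (A) directly, with an explicit formula. Beyond elementary facts about graphs and compact spaces, we use only the basic theory of canonical models [1], Ramsey's theorem and Łoś's theorem.

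### Notation

For each point $x$ of $D$, fix a directed path from the root to $x$, taking the empty path for the root. Let $\Box^x$ be the corresponding string of boxes. If a homomorphism $h:D\to F$ sends the root to $w$ and $\Box^x\chi$ is true at $w$, then $\chi$ is true at $h(x)$.

A *graph* is a nonempty set with a symmetric relation $\sim$; loops are allowed. A *colouring* gives adjacent vertices different colours. $K_m$ is the complete loopless graph on $m$ vertices.

## 2. Frames built from graphs

In Sections 2, 3 and 5, $D$ is minimal and $e=(a,\mu,b)$ is a fixed edge on an inner cycle.

Regard the set $A$ of non-root points of $D$ as an alphabet, and identify the root with the empty word $\varepsilon$. Let $d(x)$ be the directed distance from the root to $x$, and put $n=\max_x d(x)$. The *weight* of a word is
$$\|x_1\cdots x_j\|=d(x_1)+\dots+d(x_j).$$

Let $M$ be the finite set of words of weight at most $n$, together with one more point $\infty$ of weight $n+1$. For $u\in M$ and $x\in D$, let $ux$ be the concatenation if $u\ne\infty$ and $\|u\|+d(x)\le n$, and let $ux=\infty$ otherwise. Make $M$ a frame whose edges are all the *translates*
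$$uf=(ux,\lambda,uy),\qquad u\in M,\quad f=(x,\lambda,y)\text{ an edge of }D.$$
The translates by $\varepsilon$ are the edges of $D$ itself.

**Lemma 1.** *Let $h:D\to M$ be a homomorphism with $h(\varepsilon)=\varepsilon$. Then $h$ permutes $A$, and every inner edge of $D$ equals $h(g)$ for some edge $g$ of $D$.*

*Proof.* We have $\|ux\|=\min(\|u\|+d(x),\,n+1)$, so weight increases by at most 1 along an edge of $M$. Hence $\|h(x)\|\le d(x)$. In particular, every $h(x)$ is a word.

We claim that *every edge $f$ of $D$ has a translate of the form $h(g)$*. Suppose that $f$ has none, so that every $h(g)$ is a translate of an edge of $D-f$. Let $F$ be any frame satisfying $\forall x\,E^{D-f}(x)$. For each $w\in F$ choose a homomorphism $x\mapsto w\cdot x$ from $D-f$ to $F$ with $w\cdot\varepsilon=w$. Extend the notation to words by $w\cdot(ux)=(w\cdot u)\cdot x$. If $(x,\lambda,y)$ is an edge of $D-f$, then $(w\cdot ux,\lambda,w\cdot uy)$ is an edge of $F$. So $x\mapsto w\cdot h(x)$ is a homomorphism $D\to F$ sending the root to $w$. Thus $F\in\mathcal C$, contradicting minimality. This proves the claim.

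Every letter is the head of an edge of $D$. By the claim, it is therefore the last letter of some $h(x)$ with $x\in A$. There are $|A|$ letters and $|A|$ choices of $x$, so each of these words is nonempty and their last letters $\sigma(x)$ define a permutation $\sigma$ of $A$. Now
$$\sum_{x\in A}d(x)\ \ge\ \sum_{x\in A}\|h(x)\|\ \ge\ \sum_{x\in A}d(\sigma(x))\ =\ \sum_{x\in A}d(x).$$
Letters have positive weight, so $h(x)=\sigma(x)$ for all $x\in A$.

Finally, let $f=(x,\lambda,y)$ be inner, and use the claim to write $uf=h(g)$. Then $ux$ is a single letter, so $u=\varepsilon$. ∎

We also note that
$$e\ne uf\quad\text{for all } u\ne\varepsilon \text{ and all edges } f \text{ of } D.\tag{$*$}$$
Indeed, $a$ and $b$ are single letters, so equality would force $a=b=u$ and $f=(\varepsilon,\mu,\varepsilon)$. Then $\forall x\,E^{D-e}(x)$ would make $R_\mu$ reflexive, and the loop $e$ would be redundant, contradicting minimality.

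For a graph $G$, define a frame $F(G)$. Its points are the pairs $(u,v)\in M\times G$, with all pairs $(\varepsilon,v)$ identified to one point $o$. Its edges are

- $(u,v)\,R_\lambda\,(u',v)$, for each $v\in G$ and each edge $(u,\lambda,u')\neq e$ of $M$;
- $(a,v)\,R_\mu\,(b,v')$, whenever $v\sim v'$.

The first projection $\pi:F(G)\to M$ is a homomorphism.

**Lemma 2.** *If $G$ has a loop, then $F(G)\in\mathcal C$. Otherwise $E^D(o)$ fails in $F(G)$.*

*Proof.* The map $x\mapsto(ux,v)$ sends the root to $(u,v)$. By $(*)$ it is a homomorphism $D\to F(G)$ whenever $u\ne\varepsilon$. It is also a homomorphism when $u=\varepsilon$ and $v\sim v$. This proves the first statement.

Now let $h:D\to F(G)$ be a homomorphism with $h(\varepsilon)=o$, and apply Lemma 1 to $\pi h$. For each $x\in A$, the image of $h$ contains exactly one point $(x,v_x)$ over $x$. For each inner edge $(x,\lambda,y)$ of $D$ we have $(x,v_x)R_\lambda(y,v_y)$. Thus $v_a\sim v_b$, while $v_x=v_y$ for every inner edge other than $e$. Going round the rest of the cycle through $e$ gives $v_a=v_b$. So $G$ has a loop. ∎

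## 3. Validity and colourings

For a formula $\varphi$, let $c(\varphi)$ be the number of sets of subformulas of $\varphi$.

**Lemma 3.** *Suppose that $\varphi\in L$ is false somewhere in a model on $F(G)$. Then*
$$v\longmapsto\{\text{subformulas of }\varphi\text{ true at }(b,v)\}$$
*is a colouring of $G$. In particular, a formula $\varphi\in L$ is valid in $F(G)$ whenever $G$ is not $c(\varphi)$-colourable.*

*Proof.* Suppose that $v\sim v'$ receive the same set. Add a loop to $G$ at $v$, keeping the valuation. The only edge this adds to the frame is $(a,v)R_\mu(b,v)$. But $(a,v)$ already has the $\mu$-successor $(b,v')$, which satisfies the same subformulas of $\varphi$ as $(b,v)$. By induction on subformulas, none of them changes its truth value at any point. So $\varphi$ is refuted in the new frame, which lies in $\mathcal C$ by Lemma 2. This contradicts $\varphi\in L$. ∎

In the other direction we use a formula in the style of Jankov and Fine.

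**Lemma 4.** *For each $m\ge1$ there is $\gamma_m\in L$ that is refuted in $F(G)$ for every $m$-colourable graph $G$.*

*Proof.* Take a variable $p_s$ for each point $s$ of the finite frame $B=F(K_m)$. Let $\delta$ be the conjunction of $\bigvee_s p_s$ and all formulas $\neg(p_s\wedge\Diamond_\lambda p_t)$ such that $\lambda$ occurs in $D$ and $(s,\lambda,t)$ is not an edge of $B$. Put
$$\gamma_m=\neg\Big(p_o\wedge\bigwedge_{x\in D}\Box^x\delta\Big).$$

Suppose that $\gamma_m$ is false at a point $w$ in a model on some $F\in\mathcal C$. Take a homomorphism $h:D\to F$ with $h(\varepsilon)=w$. Then $\delta$ holds at each $h(x)$, so we can choose $s(x)\in B$ with $p_{s(x)}$ true at $h(x)$ and $s(\varepsilon)=o$. The negative conjuncts of $\delta$ make $s$ a homomorphism $D\to B$, contradicting Lemma 2. Hence $\gamma_m\in L$.

An $m$-colouring of $G$, applied to second coordinates, gives a homomorphism $F(G)\to B$ preserving $o$. Make $p_s$ true exactly on the preimage of $s$. Then $\delta$ holds everywhere, and $\gamma_m$ is false at $o$. ∎

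## 4. The graphs

We use a variant of the shift graphs of Erdős and Hajnal [3]. Let $r\ge1$ and $2r+2\le N\le\omega$. The vertices of $S(r,N)$ are the injective sequences of $2r+1$ natural numbers less than $N$. Two vertices are adjacent if, in some order, they are the first $2r+1$ and the last $2r+1$ terms of an injective sequence of length $2r+2$. No vertex is isolated.

**Lemma 5.** *$S(r,N)$ has no closed walk of odd length at most $r$. Given $r$ and $k$, it is not $k$-colourable for any sufficiently large $N$, including $N=\omega$.*

*Proof.* Follow the middle entry of the first vertex along a closed walk of length at most $r$. It moves one place left or right at each step, so it never drops out. By injectivity it ends in the middle again. Hence the length is even.

An assignment of $k$ colours to the vertices assigns colours to the $(2r+1)$-element subsets of $N$, listed in increasing order. For large $N$, Ramsey's theorem gives a homogeneous set of size $2r+2$. Its first $2r+1$ and last $2r+1$ elements are adjacent vertices of the same colour. ∎

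In a *product* of graphs, two vertices are adjacent if they are adjacent in every coordinate. We give finite sets the discrete topology and products the product topology.

**Lemma 6.** *For each $k\ge1$ there is a product $P=\prod_{i<\omega}H_i$ of finite graphs without isolated vertices that is 2-colourable but has no continuous $k$-colouring.*

*Proof.* Put $H_0=K_{k+1}$. Given $P_i=H_0\times\dots\times H_i$, let $H_{i+1}=S(i+1,N)$, with $N$ finite and so large that $H_{i+1}$ is not $k^{|P_i|}$-colourable.

A closed walk of odd length $\ell$ in $P$ would project to one in $H_\ell$. So there is none, and $P$ is 2-colourable.

By induction, no $P_i$ is $k$-colourable. This is clear for $P_0$. Suppose that $\tau$ is a $k$-colouring of $P_i\times H_{i+1}$. There are at most $k^{|P_i|}$ functions $\tau(\cdot,s)$, so $\tau(\cdot,s)=\tau(\cdot,s')$ for some $s\sim s'$. For $v\sim v'$ in $P_i$ we then have
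$$\tau(v,s)\ne\tau(v',s')=\tau(v',s).$$
So $\tau(\cdot,s)$ is a $k$-colouring of $P_i$, a contradiction.

By compactness, a continuous $k$-colouring of $P$ factors through some $P_i$. Every edge of $P_i$ lifts to an edge of $P$, so the induced map would be a $k$-colouring of $P_i$. ∎

The pigeonhole step is the exponential-graph argument familiar from work on Hedetniemi's conjecture [2, 6]. A connection between that conjecture and continuous colourings of infinite products is noted in [13].

## 5. Proof of (B)

### Property 6 fails

Let $\Sigma\subseteq L$ use only $k$ variables, and take $m>2^{k|M|}$. Under any valuation on $F(K_m)$ there are distinct vertices $v,v'$ such that $(u,v)$ and $(u,v')$ agree on these variables for every $u\in M$. Exchanging $v$ and $v'$ is an automorphism of the frame that preserves these variables. So $(b,v)$ and $(b,v')$ agree on all formulas in them.

Since $v\sim v'$, Lemma 3 shows that no member of $\Sigma$ is refuted. Thus $F(K_m)$ validates $\Sigma$. It refutes $\gamma_m\in L$, so $\Sigma$ does not axiomatise $L$.

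### Property 11 fails

We use a device of Hirsch and Hodkinson [7]. The graphs $G_r=S(r,\omega)$ are not finitely colourable, so $F(G_r)\in\mathrm{Fr}(L)$ by Lemma 3. Let $G$ be a nonprincipal ultraproduct of the $G_r$. By Lemma 5 and Łoś's theorem, $G$ has no odd closed walk, so it is 2-colourable.

The corresponding ultraproduct of the frames $F(G_r)$ is isomorphic to $F(G)$: since $M$ is finite, every sequence of points has an almost everywhere constant first coordinate. But $F(G)$ refutes $\gamma_2$. So $\mathrm{Fr}(L)$ is not closed under ultraproducts, and no set of first-order sentences defines it.

### Property 8 fails

We need the standard persistence property of canonical formulas (cf. [4, Lemma 4.2]), and include its proof.

**Lemma 7.** *Let a frame $F$ carry a compact topology whose clopen sets are countable in number and separate points. Suppose that each $R_\lambda[w]$ is closed, and that $R_\lambda^{-1}[X]$ is clopen for every clopen $X$. If a canonical formula $\varphi$ is true everywhere under all clopen valuations, then it is valid in $F$.*

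*Proof.* Under a clopen valuation every formula has a clopen truth set. Hence the formulas true everywhere under all clopen valuations form a normal logic, which contains $\mathbf K+\varphi$.

Choose a clopen valuation under which every clopen set is the value of a variable. Let $t(w)$ be the set of formulas true at $w$. Then $t$ is an injective homomorphism into the canonical frame of $\mathbf K+\varphi$. Suppose that $t(w)R_\lambda\Gamma$ there. The closed sets $\{w'\in R_\lambda[w]: w'\models\chi\}$, for $\chi\in\Gamma$, have the finite intersection property. A point $w'$ in their intersection satisfies $wR_\lambda w'$ and $t(w')=\Gamma$.

So $F$ is isomorphic to a generated subframe of the canonical frame, and therefore validates $\varphi$. ∎

Suppose that $L$ is axiomatised by a formula $\psi$ and a set $\Sigma$ of canonical formulas. Put $m=c(\psi)+1$. The formula $\gamma_m$ is derivable from $\psi$ and a finite set $\Sigma_0\subseteq\Sigma$. Choose $k\ge1$ with $k\ge c(\varphi)$ for all $\varphi\in\Sigma_0$. Take $P$ from Lemma 6, and let $G$ be the disjoint union
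$$G=K_m\sqcup P.$$
Its chromatic number is $m$. So $F(G)$ validates $\psi$ by Lemma 3 and refutes $\gamma_m$ by Lemma 4. We reach a contradiction by showing that $F(G)$ validates $\Sigma_0$.

Topologise $F(G)$ as the disjoint union of $\{o\}$ and the finitely many copies $\{u\}\times G$, $u\neq\varepsilon$. This space is compact and has countably many clopen sets, which separate points.

To check the other hypotheses of Lemma 7, write $\mathrm{Nb}(Y)$ for the set of neighbours of vertices in $Y\subseteq G$. In $P$, the set $\mathrm{Nb}(\{v\})$ is a product of finite sets, so it is closed. A clopen $Y\subseteq P$ is the preimage of some $Y'\subseteq P_i$. As no factor has isolated vertices, $\mathrm{Nb}(Y)$ is the preimage of $\mathrm{Nb}(Y')$, so it is clopen. Both facts carry over to $G$. Consequently:

- Each $R_\lambda[w]$ is closed, being a finite union of points, copies of $G$, and possibly a set $\{b\}\times\mathrm{Nb}(\{v\})$.
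- Let $X\subseteq F(G)$ be clopen, with sections $X_u=\{v:(u,v)\in X\}$. Each section of $R_\lambda^{-1}[X]$ over $u\ne\varepsilon$ is a finite union of sets $X_{u'}$ and possibly $\mathrm{Nb}(X_b)$. So $R_\lambda^{-1}[X]$ is clopen.

If some $\varphi\in\Sigma_0$ were refuted under a clopen valuation, Lemma 3 would give a continuous $k$-colouring of $P$. There is none, so Lemma 7 shows that $F(G)$ validates $\Sigma_0$. This proves (B). ∎

## 6. Proof of (A)

We recall the relevant part of the definition of generalised Sahlqvist formulas [5, 11]. A *box-formula* is obtained from a variable, its *head*, by repeatedly applying $\chi\mapsto\Box_\lambda\chi$ and $\chi\mapsto(\alpha\to\chi)$ with $\alpha$ positive. The head *depends* on the variables of these formulas $\alpha$. If $\beta$ is a conjunction of box-formulas with acyclic dependencies and $\alpha$ is positive, then $\beta\to\alpha$, written as $\beta\wedge\neg\alpha\to\bot$, is a generalised Sahlqvist formula.

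### The formula

Suppose that $D$ has no inner cycle. Its inner edges form a forest. Extend this forest to an undirected spanning tree of $D$. Each remaining edge has an end at the root $\varepsilon$. Detach that end (one end, for a loop) and attach it to a new *marked leaf*.

The result is a tree $T$ with directed, labelled edges, which we hang from $\varepsilon$. The condition $E^D(w)$ holds iff some homomorphism from $T$ sends $\varepsilon$ and all marked leaves to $w$. For a marked leaf $z$, let $\Box^z$ be the empty string.

Define positive formulas $\alpha_y$ from the leaves upwards. For a marked leaf put $\alpha_y=p$. For any other node put
$$\alpha_y=\bigwedge_{(y,\lambda,z)}\Diamond_\lambda\alpha_z\ \wedge\bigwedge_{(z,\lambda,y)}q_z,$$
where the conjunctions run over the edges between $y$ and its children $z$. An empty conjunction is $\top$. Let
$$\beta=p\wedge\bigwedge_{(z,\lambda,y)}\Box^z(\alpha_z\to\Box_\lambda q_z),\qquad \Phi=\beta\to\alpha_\varepsilon,$$
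where the conjunction runs over all edges of $T$ directed from a child $z$ to its parent $y$. The variable $q_z$ depends only on $p$ and on variables of proper descendants of $z$. So $\Phi$ is a generalised Sahlqvist formula.

### Correspondence

Fix a frame and a point $w$. Let $X_y$ be the set of images of $y$ under those homomorphisms from the subtree at $y$ that send its marked leaves to $w$. Then $E^D(w)$ holds iff $w\in X_\varepsilon$. For a marked leaf, $X_y=\{w\}$. For any other node,
$$X_y=\bigcap_{(y,\lambda,z)}R_\lambda^{-1}[X_z]\ \cap\bigcap_{(z,\lambda,y)}R_\lambda[X_z],\tag{$**$}$$
with $z$ again ranging over the children of $y$.

Suppose that $\Phi$ is valid at $w$. Interpret $p$ as $\{w\}$, and $q_z$ as $R_\lambda[X_z]$, where $\lambda$ labels the edge from $z$ to its parent. By $(**)$, each $\alpha_y$ has truth set $X_y$. So $\beta$ holds at $w$, and hence $w\in X_\varepsilon$.

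Conversely, let $h$ witness $E^D(w)$, and extend it by sending the marked leaves to $w$. Suppose that $\beta$ is true at $w$. We show from the leaves upwards that $\alpha_y$ is true at $h(y)$. For marked leaves and for the conjuncts $\Diamond_\lambda\alpha_z$ this is immediate. For a conjunct $q_z$, both $\alpha_z$ and $\alpha_z\to\Box_\lambda q_z$ hold at $h(z)$, and $h(z)R_\lambda h(y)$. Thus $\alpha_\varepsilon$ holds at $w$. This proves property 1.

### Canonicity

Properties 4 and 7 now follow from the canonicity of generalised Sahlqvist formulas [5]. For completeness, here is a direct proof.

Work in the canonical frame of $\mathbf K+\Phi$, and fix a point $w$. Call a substitution $s$ *good* if $\beta^s\in w$. Substituting $\top$ for every variable is good. Since the $\alpha_y$ are positive, the variable-by-variable conjunction of two good substitutions is good. It follows that every finite subset of
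$$\Gamma_y=\{\alpha_y^s: s\text{ good}\}$$
is implied by a single member of $\Gamma_y$.

We show from the leaves upwards that every maximal consistent set $u\supseteq\Gamma_y$ lies in $X_y$. Let $y$ be a marked leaf. For each $\chi\in w$, substituting $\chi$ for $p$ and $\top$ for all the $q_z$ is good. So $w\subseteq\Gamma_y$, and $u=w$. For any other $y$, we check $(**)$ for each child $z$.

- *The edge is $(y,\lambda,z)$.* Then $\Diamond_\lambda\xi\in u$ for all $\xi\in\Gamma_z$. So $u$ has a $\lambda$-successor containing $\Gamma_z$, which lies in $X_z$ by induction.

- *The edge is $(z,\lambda,y)$.* It suffices to show that $\Gamma_z\cup\{\Diamond_\lambda\chi:\chi\in u\}$ is consistent, since a maximal consistent extension is a $\lambda$-predecessor of $u$ in $X_z$. Otherwise $\alpha_z^s\to\Box_\lambda\neg\chi$ is a theorem for some good $s$ and some $\chi\in u$. Let $t$ agree with $s$ on $p$ and on the variables of proper descendants of $z$, send $q_z$ to $\neg\chi$, and send all other variables to $\top$. Each conjunct of $\beta^t$ is a conjunct of $\beta^s$ or a theorem, so $t$ is good. Then $\alpha_y^t\in u$ has the conjunct $\neg\chi$, contradicting $\chi\in u$.

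All instances of $\Phi$ lie in $w$, so $\Gamma_\varepsilon\subseteq w$ and hence $w\in X_\varepsilon$. Thus the canonical frame of $\mathbf K+\Phi$ belongs to $\mathcal C$. It refutes every non-theorem of $\mathbf K+\Phi$, so $L\subseteq\mathbf K+\Phi$. By correspondence, $\Phi\in L$. Therefore $L=\mathbf K+\Phi$ and $\Phi$ is canonical. This proves 4 and 7, and completes the proof of the Theorem. ∎

## 7. Diagrams that are not minimal

Every diagram defines the same class $\mathcal C$ as some minimal diagram. Since properties 3–11 depend only on $\mathcal C$, they are equivalent for *all* diagrams.

To see this, suppose that $\forall x\,E^{D-f}(x)$ implies $\forall x\,E^D(x)$, and let $D'$ be the part of $D-f$ reachable from the root. Let $F$ satisfy $\forall x\,E^{D'}(x)$. Add a new point with edges of all labels to every point, itself included. The enlarged frame satisfies $\forall x\,E^{D-f}(x)$, because the unreachable points can be sent to the new point. So it lies in $\mathcal C$. No old point sees the new one and $D$ is rooted, so $F\in\mathcal C$. Thus $D'$ defines $\mathcal C$ with fewer edges, and we can repeat the step.

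## References

1. P. Blackburn, M. de Rijke, Y. Venema, *Modal Logic*, Cambridge University Press, 2001.
2. M. El-Zahar, N. Sauer, The chromatic number of the product of two 4-chromatic graphs is 4, *Combinatorica* 5 (1985), 121–126.
3. P. Erdős, A. Hajnal, On chromatic number of infinite graphs, in *Theory of Graphs (Tihany, 1966)*, Academic Press, 1968, 83–98.
4. R. Goldblatt, I. Hodkinson, The McKinsey–Lemmon logic is barely canonical, *Australasian Journal of Logic* 5 (2007), 1–19.
5. V. Goranko, D. Vakarelov, Elementary canonical formulae: extending Sahlqvist's theorem, *Annals of Pure and Applied Logic* 141 (2006), 180–217.
6. A. Hajnal, The chromatic number of the product of two $\aleph_1$-chromatic graphs can be countable, *Combinatorica* 5 (1985), 137–139.
7. R. Hirsch, I. Hodkinson, Strongly representable atom structures of relation algebras, *Proceedings of the AMS* 130 (2002), 1819–1831.
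8. I. Hodkinson, Y. Venema, Canonical varieties with no canonical axiomatisation, *Transactions of the AMS* 357 (2005), 4579–4605.
9. G. E. Hughes, Every world can see a reflexive world, *Studia Logica* 49 (1990), 175–181.
10. S. Kikot, A dichotomy for some elementarily generated modal logics, arXiv:1406.5700 (2014).
11. S. Kikot, An extension of Kracht's theorem to generalized Sahlqvist formulas, arXiv:1003.2603.
12. S. Kikot, E. Zolin, Modal definability of first-order formulas with free variables and query answering, *Journal of Applied Logic* 11 (2013), 190–216.
13. S. Todorčević, Z. Vidnyánszky, A complexity problem for Borel graphs, arXiv:1710.05079.
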